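# A short proof that no singular modulus is a unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilu, Habegger and Kühne proved that the $j$-invariant of an elliptic curve with complex multiplication is never an algebraic unit. We give a short proof that treats all discriminants at once. It uses only textbook facts about complex multiplication, the $q$-expansions of $E_4$ and $\Delta$, and double counting in the class group. No computer calculation is needed.

## 1. Introduction

A *singular modulus* is the $j$-invariant of a complex elliptic curve whose endomorphism ring is an order $\mathcal O$ in an imaginary quadratic field $K$. It is an algebraic integer.

**Theorem.** *No singular modulus is a unit. More precisely, let $\alpha$ be a singular modulus attached to an arbitrary order of $K$. Let $h$ be its degree and $N\in\mathbb Z$ its norm over $\mathbb Q$.*

*(a) If $p\in\{2,5\}$ does not split in $K$, then $p$ divides $N$.*

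*(b) If $2$ and $5$ both split in $K$, then $|N|>1.1^h$.*

### Previous results

Answering a question of Masser, Habegger [H] proved that only finitely many singular moduli are units. His proof uses Duke's equidistribution theorem. I know of two earlier proofs that there are none.

* Bilu, Habegger and Kühne [BHK] combine an explicit count of CM points near the zeros of $j$ with a lower bound for Faltings heights, which rests on work of Colmez and Nakkajima–Taguchi. With Robin's estimates for arithmetic functions, this bounds the absolute value of the discriminant by $10^{15}$. Three computer-assisted arguments cover the remaining range.
* Li [Li] proves the more general result that a modular polynomial evaluated at two singular moduli is never a unit. His deduction is brief and needs no computer, but its inputs are deep. It uses the Gross–Zagier and Gross–Kohnen–Zagier formulas for CM values of Green functions, as extended by Schofer, Bruinier–Kudla–Yang and Bruinier–Ehlen–Yang. It also needs the signs of the Fourier coefficients of incoherent Eisenstein series, obtained from formulas for local Whittaker functions.

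### What is new

Part (a) is a well-known consequence of Deuring's reduction theorem; see for example Campagna [Ca, §§3–4]. The contribution of this paper is the elementary proof of (b), and hence of the theorem of [BHK] in full. It uses no height lower bounds, equidistribution, class number estimates or Gross–Zagier formulas, and it leaves no small discriminants to check. Li's more general result is not reproved here.

The idea is as follows. A lattice with small $j$-invariant is nearly hexagonal. The primes $2$ and $5$ are inert in $\mathbb Q(\sqrt{-3})$, so two lattices linked by a cyclic isogeny of small degree $2^a5^b>1$ cannot both be nearly hexagonal. If $2$ and $5$ split in $K$, the conjugates of $\alpha$ are linked by many such isogenies. As a result, the proportion of conjugates of absolute value below $e^{-x}$ is $O(x^{-2})$, uniformly in $\mathcal O$. This bound is integrable at infinity, which is why we use two primes. The constants are good enough to make $\log|N|$ positive.

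The plan of bounding the proportion of small conjugates comes from [H]. Moving CM points by ideals above a fixed split prime is the idea behind Linnik's ergodic method [Lin]. Lemma 1 is a crude form of a standard estimate (compare [BLP, Proposition 2.2]), and is proved here from scratch.

### Facts used

Put $\rho=e^{2\pi i/3}$. We write $j(L)$ for the $j$-invariant of a lattice $L\subset\mathbb C$.

**(F1)** A singular modulus attached to $\mathcal O$ is an algebraic integer. Its conjugates, each listed once, are the numbers $j(\mathfrak c)$, where $\mathfrak c$ runs through the classes of invertible fractional $\mathcal O$-ideals [Co, Theorem 11.1 and Proposition 13.2].

**(F2)** An elliptic curve over a number field with integral $j$-invariant has potentially good reduction everywhere [Si, VII.5.5]. If it has complex multiplication by an order of $K$ and $p$ does not split in $K$, then its good reductions above $p$ are supersingular [La, Chapter 13, Theorem 12]. In characteristics $2$ and $5$, the only supersingular $j$-invariant is $0$ [Si, §V.4].

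**(F3)** With $q=e^{2\pi i\tau}$ we have $j(\mathbb Z\tau+\mathbb Z)=E_4(\tau)^3/\Delta(\tau)$, where
$$E_4=1+240\sum_{m\ge1}\sigma_3(m)q^m,\qquad \Delta=q\prod_{m\ge1}(1-q^m)^{24}.$$
Moreover $E_4(\rho)=0$ [Se, Chapter VII].

We also use the hyperbolic distance on the upper half-plane, with line element $|dz|/\operatorname{Im}z$. It is invariant under real matrices of positive determinant and satisfies
$$\sinh\frac{\operatorname{dist}(z,z')}{2}=\frac{|z-z'|}{2\sqrt{\operatorname{Im}z\,\operatorname{Im}z'}}.\tag{1}$$

## 2. Isogenous lattices cannot both have small $j$-invariant

**Lemma 1.** *Let $L$ be a lattice with $t:=|j(L)|^{1/3}\le3.6$. Then $L$ is homothetic to $\mathbb Z\tau+\mathbb Z$ for some $\tau$ in the upper half-plane with*
$$\sinh\operatorname{dist}(\tau,\rho)\le\frac{t}{10\sqrt3}.$$

*Proof.* Choose $\tau$ with $\operatorname{Im}\tau\ge\sqrt3/2$ such that $L$ is homothetic to $\mathbb Z\tau+\mathbb Z$. Put $R=e^{-\pi\sqrt3}$, so that $1/231<R<1/230$. Then $|q|\le R$, and $q_0:=e^{2\pi i\rho}=-R$. Put $x=|1-q/q_0|$.

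We have $|q^m-q_0^m|\le mR^{m-1}|q-q_0|$, and
$$\sum_{m\ge2}m\sigma_3(m)R^{m-1}\le18R+\sum_{m\ge3}m^5R^{m-1}<0.08+0.01<0.1.$$
Hence
$$|E_4(\tau)|=|E_4(\tau)-E_4(\rho)|\ge240\cdot0.9\,|q-q_0|\ge\tfrac{216}{231}\,x.$$
Also $|\Delta(\tau)|\le R\,e^{24R/(1-R)}<1/200$. Therefore
$$t\ge200^{1/3}\cdot\tfrac{216}{231}\,x\ge5.4\,x,$$
and in particular $x\le2/3$.

After translating $\tau$ by an integer, $2\pi i(\tau-\rho)$ is the principal logarithm of $q/q_0$. The power series of the logarithm and the convexity of $-\log(1-x)$ on $[0,2/3]$ give
$$2\pi|\tau-\rho|\le-\log(1-x)\le\tfrac32(\log3)\,x\le1.65\,x.$$
The segment from $\rho$ to $\tau$ lies in the region $\operatorname{Im}z\ge\sqrt3/2$, so
$$\operatorname{dist}(\tau,\rho)\le\frac{2|\tau-\rho|}{\sqrt3}\le\frac{1.65\,t}{5.4\,\pi\sqrt3}\le\frac{t}{10.2\sqrt3}<0.21.$$
The lemma follows because $\sinh y\le1.02\,y$ for $0\le y\le0.21$. ∎

**Lemma 2.** *Let $n\ge8$. Let $L'\subset L$ be lattices whose index $m$ is at most $n$ and has no prime factor other than $2$ and $5$. If $L'$ is not an integer multiple of $L$, then*
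$$\max\bigl(|j(L)|,|j(L')|\bigr)^{2/3}\ge\frac{100}{n}.$$

*Proof.* Dividing $L'$ by an integer, we may assume that it is contained in neither $2L$ nor $5L$. We still have $m>1$.

Suppose that the conclusion fails, and define $r>0$ by $\sinh r=1/\sqrt{3n}$. Since $10/\sqrt n<3.6$, Lemma 1 applies to both lattices. It gives
$$L=\omega(\mathbb Z\tau+\mathbb Z),\qquad L'=\omega'(\mathbb Z\tau'+\mathbb Z),$$
with $\tau$ and $\tau'$ both at distance less than $r$ from $\rho$.

Write $\omega'\tau'=\omega(a\tau+b)$ and $\omega'=\omega(c\tau+d)$. The integer matrix $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ satisfies $g\tau=\tau'$, has determinant $m$, and is nonzero modulo $2$ and modulo $5$. Since $g$ is an isometry,
$$\operatorname{dist}(\rho,g\rho)\le\operatorname{dist}(\rho,\tau')+\operatorname{dist}(g\tau,g\rho)<2r.\tag{2}$$

Now consider
$$\beta=(c\rho+d)(\rho-g\rho)=(d-a-c)\rho-(b+c)\in\mathbb Z[\rho].$$
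If $\beta=0$, then $d=a+c$ and $b=-c$, so $m=a^2+ac+c^2$. Some $p\in\{2,5\}$ divides $m$. As $X^2+X+1$ has no root modulo $p$, the prime $p$ divides $a$ and $c$, and hence all entries of $g$. This was excluded.

So $\beta\ne0$, and therefore $|\beta|\ge1$. Using (1) and $\operatorname{Im}g\rho=m\operatorname{Im}\rho/|c\rho+d|^2$, we get
$$\sinh\frac{\operatorname{dist}(\rho,g\rho)}{2}=\frac{|\beta|}{\sqrt{3m}}\ge\frac1{\sqrt{3n}}=\sinh r.$$
This contradicts (2). ∎

## 3. Split primes give many isogenies

**Lemma 3.** *Suppose that $2$ and $5$ split in $K$, and let $\mathcal O$ be any order of $K$. For integers $k\ge1$ and $l\ge0$, put*
$$n=2^{2k+1}5^{2l},\qquad M=2k(2l+1).$$
*Then there are invertible fractional $\mathcal O$-ideals $\mathfrak a_1,\dots,\mathfrak a_M$ with the following property. For $i\ne i'$, the ideal $\mathfrak a_i\mathfrak a_{i'}^{-1}$ is not a rational multiple of $\mathcal O$, and it has a rational multiple $\mathfrak b\subset\mathcal O$ such that $[\mathcal O:\mathfrak b]$ divides $n$.*

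If the conductor of $\mathcal O$ is prime to $10$, this is immediate. Choose primes $\mathfrak p\mid2$ and $\mathfrak q\mid5$, and take any $M$ of the ideals $\mathfrak p^a\mathfrak q^b$ with $0\le a\le2k+1$ and $0\le b\le2l$. The following proof covers every conductor.

*Proof.* Let $p\in\{2,5\}$. Let $p^e$ be the exact power of $p$ dividing $n$, and let $p^v$ be the exact power dividing the conductor. Since $p$ splits, $K\otimes\mathbb Q_p=\mathbb Q_p\times\mathbb Q_p$ and
$$\mathcal O_p:=\mathcal O\otimes\mathbb Z_p=\{(x,y)\in\mathbb Z_p^2:\ x\equiv y \bmod p^v\}.$$
If $(x,y)\in\mathcal O_p$ and $xy\neq0$, the ideal $(x,y)\mathcal O_p$ has index $p^{\operatorname{ord}_p(xy)}$ in $\mathcal O_p$.

For $u\in\mathbb Q_p^\times$, let $\mathfrak a_p(u)$ be the fractional $\mathcal O$-ideal whose completion at $p$ is $(1,u)\mathcal O_p$ and which agrees with $\mathcal O$ at all other primes. We have $\mathfrak a_p(u)\mathfrak a_p(u')=\mathfrak a_p(uu')$, so these ideals are invertible.

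We construct a finite set $U_p\subset\mathbb Q_p^\times$ such that, for all $u,u'\in U_p$:

1. for some integer $s$, the element $p^s(1,u/u')$ lies in $\mathcal O_p$ and generates an ideal of index dividing $p^e$;
2. if $u\ne u'$, then $(1,u/u')\notin\mathbb Q_p^\times\mathcal O_p^\times$. Equivalently, $u/u'$ is not a unit congruent to $1$ modulo $p^v$.

*Case $e<2v$.* Put $s=\lfloor e/2\rfloor<v$ and
$$U_p=\{1+p^{v-s}t:\ 0\le t<p^s\}.$$
These $p^s$ integers are $p$-adic units. They are congruent modulo $p^{v-s}$, which gives property 1 with index $p^{2s}$. They are distinct modulo $p^v$, which gives property 2.

*Case $e\ge2v$.* Put
$$U_p=\{p^it:\ 0\le i\le e-2v,\ \ 1\le t\le p^v,\ \ p\nmid t\}.$$
This set has $\varphi(p^v)(e-2v+1)$ elements, where $\varphi$ is Euler's function. Property 2 is clear. For property 1, choose $s$ so that the smaller of the valuations of the two coordinates of $p^s(1,u/u')$ equals $v$. This element lies in $\mathcal O_p$, and its two valuations add up to $2v+|\operatorname{ord}_p(u/u')|\le e$.

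We now count the elements of these sets.

* For $p=2$ we have $e=2k+1$. The first case gives $|U_2|=2^k\ge2k$. In the second case $v\le k$, and $|U_2|\ge\max(1,v)\cdot2(k-v+1)\ge2k$.
* For $p=5$ we have $e=2l$. The first case gives $|U_5|=5^l\ge2l+1$. In the second case $v\le l$, and $|U_5|\ge(2v+1)(2l-2v+1)\ge2l+1$.

Take any $M$ of the ideals $\mathfrak a_2(u_2)\mathfrak a_5(u_5)$ with $(u_2,u_5)\in U_2\times U_5$. By property 2, the quotient of two of them is not a rational multiple of $\mathcal O$. By property 1, multiplying this quotient by suitable powers of $2$ and $5$ gives the required $\mathfrak b$. ∎

## 4. Proof of the theorem

**(a)** By (F2), $\alpha$ reduces to $0$ modulo a prime above $p$. Hence $p\mid N$.

**(b)** Here $K\ne\mathbb Q(\sqrt{-3})$, so no conjugate of $\alpha$ is $0$. For an invertible fractional $\mathcal O$-ideal $\mathfrak c$, put
$$w(\mathfrak c)=100\,|j(\mathfrak c)|^{-2/3}.$$
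This depends only on the class $[\mathfrak c]$. By (F1) there are $h$ classes, and the geometric mean of $w$ over them is $100\,|N|^{-2/(3h)}$. We show that this mean is less than $91$.

Let $n$, $M$ and $\mathfrak a_1,\dots,\mathfrak a_M$ be as in Lemma 3. For each $\mathfrak c$, *at most one index $i$ satisfies $w(\mathfrak a_i\mathfrak c)>n$.* To see this, let $i\ne i'$, take $\mathfrak b$ from Lemma 3, and put $L=\mathfrak a_{i'}\mathfrak c$ and $L'=\mathfrak bL$. Then $L'$ is homothetic to $\mathfrak a_i\mathfrak c$. Because the ideals are invertible, $L'$ is not an integer multiple of $L$, and $[L:L']=[\mathcal O:\mathfrak b]$ divides $n$. Lemma 2 gives $w(L)\le n$ or $w(L')\le n$.

Multiplication by each $\mathfrak a_i$ permutes the classes. Counting the pairs $(i,[\mathfrak c])$ with $w(\mathfrak a_i\mathfrak c)>n$ in two ways, we obtain
$$\#\{[\mathfrak c]:\ w(\mathfrak c)>n\}\le\frac hM.\tag{3}$$

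Apply this with $(k,l)=(1,0)$, then $(2,0)$, and then $(k,k-1)$ for $k=2,3,4,\dots$. Call the resulting values $(n_\nu,M_\nu)$:

| $\nu$ | $0$ | $1$ | $2$ | $3$ | $4$ | $\cdots$ |
|---|---|---|---|---|---|---|
| $n_\nu$ | $8$ | $32$ | $8\cdot10^2$ | $8\cdot10^4$ | $8\cdot10^6$ | $\cdots$ |
| $M_\nu$ | $2$ | $4$ | $3\cdot4$ | $5\cdot6$ | $7\cdot8$ | $\cdots$ |

Every real $w>0$ satisfies
$$\log w\le\log n_0+\sum_{\nu:\ n_\nu<w}\log\frac{n_{\nu+1}}{n_\nu},$$
since the right side is the logarithm of the first $n_\nu$ that is at least $w$. Averaging over the classes and using (3), we get
$$\frac1h\sum_{[\mathfrak c]}\log w(\mathfrak c)\le\log8+\frac{\log4}{2}+\frac{\log25}{4}+\Bigl(\frac1{3\cdot4}+\frac1{5\cdot6}+\frac1{7\cdot8}+\cdots\Bigr)\log100.$$
The series in parentheses equals $\log2-\frac12$, which is less than $\frac15$. Therefore
$$100\,|N|^{-2/(3h)}<16\cdot\sqrt5\cdot100^{1/5}<16\cdot2.24\cdot2.52<91.$$
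So $|N|>(100/91)^{3h/2}>1.1^h$, which proves (b).

Every singular modulus falls under (a) or (b), and in both cases $N\ne\pm1$. Hence no singular modulus is a unit. ∎
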